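\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{egz}[thm]{Example}
\newtheorem{gen}[thm]{}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sim}{sim}
\DeclareMathOperator{\dini}{dini}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\noi}{\smallskip\noindent}

\begin{document}

\title[Sharp nearness conditions]{Sharp nearness conditions for similarity to contractions and to dominated operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ and $R$ be Hilbert space operators, with $R$ a contraction. We prove that $T$ is similar to a contraction whenever $\sigma^2=\sum_{n\ge1}\|T^n-R^n\|^2/n$ is finite, with similarity constant $1+O(\sigma+\sigma^2)$. Both the condition and the order of the bound are optimal. The theorems of Holbrook and Badea require square summability without the factor $1/n$. We also determine the regular weights $\beta$ for which $\beta$-quadratic nearness to a contraction forces similarity to a contraction. For operators completely polynomially dominated by an arbitrary operator, we find the critical exponent of nearness in terms of the growth of the powers. Applications include Ricard's theorem on CAR-valued Foguel-Hankel operators and a scale invariant criterion for $C_0$-semigroups.
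\end{abstract}
\maketitle

\section{Introduction}

\begin{gen}{\bf Preamble.}
By Paulsen's criterion \cite{Pa1}, a Hilbert space operator is similar to a contraction exactly when it is completely polynomially bounded. Pisier \cite{Pi} showed that scalar polynomials do not suffice. Estimates over all matrix polynomials are hard to check, so one looks for conditions involving only the powers of the operator. How near must $T^n$ be to the powers $R^n$ of a contraction?

A theorem of Holbrook \cite{Ho} shows that $\sum\|T^n-R^n\|^2<\infty$ is enough. Badea \cite{Ba} extended this to a weighted condition, $\beta$-quadratic nearness, and to operators $R$ completely polynomially dominated by a given operator $C$. His conclusion is that $T$ is similar to an operator dominated by $C\oplus S_{w(\beta)}$, where $S_{w(\beta)}$ is a weighted shift. For unbounded $\beta$ this shift is not power bounded. Thus the condition
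\begin{equation}\label{eq:dini}
\sum_{n\ge1}\frac{\|T^n-R^n\|^2}{n}<\infty
\end{equation}
yields there only domination by the direct sum of $R$ and the Dirichlet shift.

The motivation in \cite{Ba} was a question of Davidson and Paulsen \cite{DP} on CAR-valued Foguel-Hankel operators. After further progress in \cite{BP}, Ricard \cite{Ri} answered it by means of a Schur multiplier for Hankel matrices, an argument tied to the form of these operators. In the negative direction, Chalmoukis, Tsikalas and Yakubovich \cite{CTY} adapted Pisier's example to obtain operators $F$ not similar to contractions with $\|F^n\|\le1+\eps_n$, for regular sequences with $\sum\eps_n^2/n=\infty$. For general pairs of operators we know of no positive result between the square summability of \cite{Ho,Ba} and this threshold.

Our main result closes the gap: \emph{condition \eqref{eq:dini} implies that $T$ is similar to a contraction}. The sufficient rate $n^{-1/2-\eta}$ for $\|T^n-R^n\|$ is thereby replaced by $(\log n)^{-1/2-\eta}$, and $\eta=0$ is not allowed. Ricard's theorem is a special case.

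One would like the same conclusion under Badea's weaker hypothesis of $\sqrt{n+1}$-quadratic nearness, and an analogue for every $C$. Both statements are false, and we find what replaces them. For a contraction $C$ and a regular weight, $S_{w(\beta)}$ can be removed from Badea's theorem if and only if $\sum\beta(n)n^{-3/2}<\infty$. For arbitrary $C$ and $\|R^n\|=O(n^\gamma)$, the critical decay exponent of $\|T^n-R^n\|$ is $\min(\gamma,1/2)$.
\end{gen}

\begin{gen}{\bf Organization of the paper.}
Section 2 compares the nearness conditions, and Section 3 states the main results. Section 4 reduces Theorem \ref{thm:main} to an estimate for triangular matrices, Theorem \ref{thm:cocycle}. Applications are in Section 5. Theorem \ref{thm:cocycle} is proved in Section 6, and the other results in Section 7.
\end{gen}

\begin{gen}{\bf Preliminaries.}
Operators are bounded and act on complex Hilbert spaces. The unilateral shift is $S$.

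\noi{\bf Polynomials.} For $f(z)=\sum a_nz^n$ with matrix coefficients, put $f(T)=\sum a_n\otimes T^n$. We write $T$ also for $I\otimes T$. The supremum norm on the circle is $\|f\|_\infty=\|f(S)\|$. It bounds the norms of the Toeplitz matrix $[a_{t-s}]$ and of the Hankel matrix $[a_{i+j}]$. We say that $R$ is \emph{dominated with bound $M$} by $C$ if $\|f(R)\|\le M\|f(C)\|$ for all such $f$, and \emph{dominated} by $C$ if $M=1$. This is the complete polynomial dominance of \cite{Ba}.

\noi{\bf Similarity.} Let $\Sim(T)\in[1,\infty]$ be the infimum of $\|L\|\|L^{-1}\|$ over all $L$ with $\|LTL^{-1}\|\le1$. We use Paulsen's theorem \cite{Pa2}: if $\theta$ is a unital completely bounded homomorphism of a unital operator algebra, then $L\theta(\cdot)L^{-1}$ is completely contractive for some $L$ with $\|L\|\|L^{-1}\|=\|\theta\|_{cb}$. In particular, an operator dominated with bound $M$ by $C$ is similar, with constant at most $M$, to one dominated by $C$. Moreover \cite{Pa1},
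\[
\Sim(T)=\sup\{\|f(T)\|:\|f\|_\infty\le1\}.
\]

\noi{\bf CAR-valued Foguel-Hankel operators.} Let $(C_l)_{l\ge0}$ satisfy the canonical anticommutation relations, so that $\|\sum u_lC_l\|=\|u\|_2$. For $\alpha\in\ell^2$ put
\[
F_\alpha=\begin{bmatrix}S^*&Y_\alpha\\0&S\end{bmatrix},\qquad Y_\alpha=[\alpha_{i+j}C_{i+j}]_{i,j\ge0},
\]
where $S$ now has infinite multiplicity. Set
\[
A(\alpha)=\sup_{n\ge1}n^2\sum_{l\ge n-1}|\alpha_l|^2,\qquad B_2(\alpha)=\sum_{l\ge0}(l+1)^2|\alpha_l|^2 .
\]
By \cite{Pi,DP}, $F_\alpha$ is polynomially bounded if and only if $A(\alpha)<\infty$, and $\Sim(F_\alpha)<\infty$ implies $B_2(\alpha)<\infty$. Since $S^*Y_\alpha=Y_\alpha S$, the only nonzero entry of $F_\alpha^n-F_0^n$ is the Hankel matrix $n[\alpha_{i+j+n-1}C_{i+j+n-1}]$. Hence
\begin{equation}\label{eq:car}
\|F_\alpha^n-F_0^n\|^2\le n^2\sum_{l\ge n-1}|\alpha_l|^2 .
\end{equation}
\end{gen}

\section{Two kinds of nearness}

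For operators $T,R$ on $H$ we write $D_n=T^n-R^n$ throughout.

\begin{dfn}
Let $\beta:\Z_+\to(0,\infty)$. Following \cite{Ba}, $T$ is \emph{$\beta$-quadratically near} $R$ if, for some $s$,
\[
\sum_{n\ge1}\beta(n)^{-2}\|D_n^*y\|^2\le s^2\|y\|^2\qquad(y\in H).
\]
We call $T$ \emph{Dini near} $R$ if $\dini(T,R):=\big(\sum_{n\ge1}\|D_n\|^2/n\big)^{1/2}$ is finite.
\end{dfn}

Let $S_{w(\beta)}$ be the forward shift with weights $\beta(n+1)/\beta(n)$. The result to be sharpened is the following.

\begin{thm}[{Badea \cite[Theorem 3.3]{Ba}}]\label{thm:badea}
If $R$ is dominated with bound $M$ by $C$ and $T$ is $\beta$-quadratically near $R$, then $T$ is similar, with constant at most $M+\beta(0)s$, to an operator dominated by $C\oplus S_{w(\beta)}$.
\end{thm}

We shall measure nearness one dyadic scale at a time. For $k\ge0$ put
\[
e_k=\Big(2^{-k}\sum_{n\le2^k}\|D_n\|^2\Big)^{1/2},\qquad d_k=\max_{2^k\le n<2^{k+1}}\|D_n\|.
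\]

\begin{lem}\label{lem:scales}
If $\|R\|\le1$ and $\sigma=\dini(T,R)$, then
\[
\sum_ke_k^2\le2\sigma^2,\qquad\sum_k\min(1,d_k)^2\le32\sigma^2 .
\]
\end{lem}

\begin{proof}
The first inequality follows from $\sum_{2^k\ge n}2^{-k}\le2/n$. For $2^k\le n<2^{k+1}$, average the identity
\[
D_n=R^iD_{n-i}+D_iR^{n-i}+D_iD_{n-i}
\]
over $1\le i\le n$. The Cauchy-Schwarz inequality gives $d_k\le2\sqrt2\,e_{k+1}+2e_{k+1}^2$. Considering separately $e_{k+1}\le1/4$ and $e_{k+1}>1/4$, we get $\min(1,d_k)\le4e_{k+1}$.
\end{proof}

\section{Main results}

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that, for every contraction $R$ and every $T$ with $\sigma=\dini(T,R)<\infty$,
\[
\Sim(T)\le1+c(\sigma+\sigma^2).
\]
Consequently, the class of operators similar to contractions is stable under Dini nearness.
\end{thm}

The last assertion follows by passing to an equivalent Hilbertian norm. Neither the hypothesis nor the order of the estimate can be improved.

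\begin{thm}\label{thm:sharp}
{\rm(a)} Let $(\eps_n)_{n\ge1}$ be positive and nonincreasing. The inequalities $\|T^n-R^n\|\le\eps_n$, with $R$ a contraction, force $T$ to be similar to a contraction if and only if $\sum\eps_n^2/n<\infty$. If the series diverges, there is a polynomially bounded counterexample.

{\rm(b)} In the setting of Theorem \ref{thm:main}, $\Sim(T)\ge1+\sigma$ occurs for every $\sigma>0$, and $\Sim(T)\ge\sigma^2/5$ occurs for arbitrarily large $\sigma$.
\end{thm}

The counterexample in (a) comes from \cite{Pi,DP} and is close to the one in \cite{CTY}. What is new in (a) is the sufficiency.

Under the one-sided hypothesis of Theorem \ref{thm:badea} the threshold is different.

\begin{thm}\label{thm:beta}
Let $\beta$ be nondecreasing.

{\rm(a)} If $\sum_{n\ge1}\beta(n)n^{-3/2}<\infty$, every operator $\beta$-quadratically near an operator similar to a contraction is similar to a contraction.

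{\rm(b)} If the series diverges and $\beta$ is subadditive, there is a weighted shift which is $\beta$-quadratically near $S$ and is not power bounded.
\end{thm}

Thus $\beta(n)=(n+1)^\gamma$ is admissible exactly for $\gamma<1/2$, whereas Theorem \ref{thm:badea} gives similarity to a contraction only for bounded $\beta$. Some assumption on $R$ is needed in order to replace $S_{w(\beta)}$ by $S$.

\begin{egz}\label{ex:row}
Let $\beta$ be nondecreasing and unbounded, and put $N_0=1$. For $\nu\ge1$ choose $n_\nu\ge N_{\nu-1}$ with $\beta(n_\nu)\ge\nu$. Then choose $N_\nu>n_\nu$ so large that $\lambda=\nu^{1/N_\nu}$ satisfies $\lambda^{n_\nu}\le2$. Let $T_\nu$ be the nilpotent forward shift on $\C^{N_\nu+1}$ with all weights $\lambda$. Let $R_\nu$ be obtained from it by changing the first weight to $0$.

The operator $\sum_n\beta(n)^{-2}(T_\nu^n-R_\nu^n)(T_\nu^n-R_\nu^n)^*$ is diagonal, with nonzero entries $\lambda^{2n}/\beta(n)^2$ for $1\le n\le N_\nu$. Since $\lambda^n\le\max(2,\beta(n))$ in this range, $T=\bigoplus T_\nu$ is $\beta$-quadratically near $R=\bigoplus R_\nu$. However, $\|R^{N_\nu}\|\le2$ and $\|T^{N_\nu}\|\ge\nu$. So $T$ is not dominated with any finite bound by $R\oplus S$.
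\end{egz}

For general $C$, the possible gain is governed by the growth of the powers of $R$.

\begin{thm}\label{thm:general}
Let $R$ be dominated with bound $M$ by an arbitrary operator $C$, and put $p_k=\max_{0\le n\le2^k}\|R^n\|$. If $\sum p_ke_k<\infty$, then $T$ is similar to an operator dominated by $C\oplus S$, with constant at most
\[
M+2\sum_{k\ge0}e_k(2p_k+e_k).
\]
\end{thm}

For power bounded $R$ it therefore suffices that $\|D_n\|=O((\log n)^{-1-\eta})$ for some $\eta>0$. In the power scale we obtain the exact critical exponent.

\begin{thm}\label{thm:power}
Let $\gamma,\delta>0$. Consider pairs with $\|R^n\|=O(n^\gamma)$ and $\|D_n\|=O(n^{-\delta})$, where $R$ is dominated with finite bound by $C$.

{\rm(a)} If $\delta>\min(\gamma,1/2)$, then $T$ is similar to an operator dominated by $C\oplus S$.

{\rm(b)} If $\delta<\min(\gamma,1/2)$, this fails for some such pair, with $C=R$.
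\end{thm}

\begin{rmk}
Two borderline cases are not decided here. One is $\delta=\min(\gamma,1/2)$. The other is whether Theorem \ref{thm:main} survives if Dini nearness is weakened to $\sqrt{n+1}$-quadratic nearness of both pairs $(T,R)$ and $(T^*,R^*)$. By Theorem \ref{thm:beta}(b), one pair is not enough.
\end{rmk}

\section{A reduction of Theorem \ref{thm:main}}

Let $a=[a_{ts}]_{1\le s,t\le N}$ be lower triangular, its entries being square matrices of a common size. Put
\[
a[T]=[a_{ts}\otimes T^{t-s}],\qquad\kappa_N(T)=\sup\{\|a[T]\|:\|a\|\le1\}.
\]
Thus $\kappa_N(T)$ is the cb norm of the unital homomorphism $\theta:a\mapsto a[T]$ of the algebra of scalar lower triangular $N\times N$ matrices. It is finite, and $\kappa_1(T)=1$.

\begin{lem}\label{lem:kappa}
{\rm(a)} For all $T$ and $R$,
\[
\Sim(T)\le\sup_N\kappa_N(T),\qquad\sup_{\|f\|_\infty\le1}\|f(T)-f(R)\|\le\sup_N\sup_{\|a\|\le1}\|a[T]-a[R]\|.
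\]

{\rm(b)} If $\|R\|\le1$, then $\kappa_N(R)\le1$.

{\rm(c)} There are Hilbertian norms $|\cdot|_t$ on $H$, $1\le t\le N$, such that
\[
\|h\|\le|h|_t\le\kappa_N(T)\|h\|,\qquad|Th|_{t+1}\le|h|_t .
\]
\end{lem}

\begin{proof}
(a) Let $a$ be the $N\times N$ Toeplitz matrix of $f$. The compression of $a[T]$ to constant vectors is $\sum_{n<N}(1-n/N)a_n\otimes T^n$, which tends to $f(T)$. The same holds for $R$.

(b) For $|z|=1$ the matrix $[a_{ts}z^{t-s}]$ is unitarily equivalent to $a$. Apply the matrix von Neumann inequality.

(c) Apply Paulsen's theorem to $\theta$, normalizing $L$ by $\|L^{-1}\|=1$. Let $|h|_t$ be the norm of the image under $L$ of the vector with $h$ in position $t$ and zeros elsewhere. The last inequality holds because $L\theta(u)L^{-1}$ is a contraction when $u$ is the $(t+1,t)$ matrix unit.
\end{proof}

The key estimate is linear in the perturbation.

\begin{thm}\label{thm:cocycle}
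Let $E_t,F_t$ $(1\le t\le N)$ be Hilbert spaces. For $s\le t$ let $A_{t,s}:F_s\to F_t$ and $B_{t,s}:E_s\to E_t$ be contractions, equal to the identity if $s=t$, and let $X_{t,s}:E_s\to F_t$ be operators. Suppose that, for $s\le u\le t$,
\[
A_{t,s}=A_{t,u}A_{u,s},\qquad B_{t,s}=B_{t,u}B_{u,s},\qquad X_{t,s}=A_{t,u}X_{u,s}+X_{t,u}B_{u,s}.
\]
If $\|X_{t,s}\|\le x_k$ whenever $2^k\le t-s<2^{k+1}$, then every lower triangular $a$ satisfies
\[
\|[a_{ts}\otimes X_{t,s}]\|\le4\|a\|\Big(\sum_kx_k^2\Big)^{1/2}.
\]
\end{thm}

\begin{cor}\label{cor:small}
Let $\|R\|\le1$, $N\le2^m$ and $d=(\sum_{k<m}d_k^2)^{1/2}<1/4$. Then $\kappa_N(T)\le(1-4d)^{-1}$.
\end{cor}

\begin{proof}
Put $\kappa=\kappa_N(T)$. Take $F_t=(H,|\cdot|_t)$ as in Lemma \ref{lem:kappa}(c), and $E_t=H$. Take $A_{t,s}=T^{t-s}$, $B_{t,s}=R^{t-s}$ and $X_{t,s}=D_{t-s}$. Since $D_{i+j}=T^iD_j+D_iR^j$, Theorem \ref{thm:cocycle} applies with $x_k=\kappa d_k$ for $k<m$ and $x_k=0$ otherwise. As $\|\cdot\|\le|\cdot|_t$, we obtain $\|a[T]-a[R]\|\le4\kappa d\|a\|$. Hence $\kappa\le1+4\kappa d$.
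\end{proof}

\begin{gen}\label{split}{\bf Splitting along shifted partitions.}
To remove the smallness assumption we use a variant of the familiar dyadic decomposition of a triangle. Fix integers $0=m_0<\dots<m_G$. Fix a lower triangular $N\times N$ matrix $a$ with $\|a\|\le1$, extended by zero to $\Z\times\Z$.

Choose $\tau$ uniformly at random in $\{0,\dots,2^{m_G}-1\}$. For $g\le G$ let $\mathcal P_g$ be the partition of $\Z$ into the intervals $\tau+[i2^{m_g},(i+1)2^{m_g})$, and let $\mathcal P_{G+1}=\{\Z\}$. Let $a^{(g)}$ be the block diagonal part of $a$ with respect to $\mathcal P_g$. Then
\begin{equation}\label{eq:split}
a=a^{(0)}+\sum_{g=0}^Gb^{(g)},\qquad b^{(g)}=a^{(g+1)}-a^{(g)},\qquad\|b^{(g)}\|\le2,
\end{equation}
and $a^{(0)}[T]=a^{(0)}\otimes I$.

Fix $g$ and put $q=2^{m_g}$. Write $t=\tau+iq+t'$ and $s=\tau+jq+s'$ with $0\le t',s'<q$. Let $b_{ij}$ be the blocks of $b^{(g)}$ with respect to $\mathcal P_g$. They vanish unless $i>j$ and the two intervals lie in the same member of $\mathcal P_{g+1}$. Since $t-s=t'+q(i-j-1)+(q-s')$,
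\begin{equation}\label{eq:factor}
b^{(g)}[T]=U_TW_TV_T,
\end{equation}
where
\[
U_T=\diag(T^{t'}),\qquad W_T=[b_{ij}\otimes(T^q)^{i-j-1}]_{i>j},\qquad V_T=\diag(T^{q-s'}).
\]
Shift the row index of $W_T$ by one. For $g<G$, it becomes a direct sum of operators $b'[T^q]$, where $b'$ is lower triangular of size $2^{m_{g+1}-m_g}-1$ and $\|b'\|\le2$. For $g=G$, it becomes one such operator, of some finite size.

Finally, each $t'$ is uniformly distributed in $\{0,\dots,q-1\}$. So for a fixed vector $x=(x_t)$ and any operators $Y_n$,
\begin{equation}\label{eq:average}
\mathbb E\sum_t\|Y_{t'}x_t\|^2\le\|x\|^2\,\frac1q\sum_{n=0}^{q-1}\|Y_n\|^2 .
\end{equation}
\end{gen}

\begin{gen}{\bf Theorem \ref{thm:cocycle} implies Theorem \ref{thm:main}.}
If $\sigma\le1/48$, Lemma \ref{lem:scales} shows that all $d_k<1$ and $(\sum d_k^2)^{1/2}\le6\sigma$. Corollary \ref{cor:small} and Lemma \ref{lem:kappa}(a) give
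\[
\Sim(T)\le(1-24\sigma)^{-1}\le1+48\sigma .
\]

For general $\sigma$, call an interval of $\Z_+$ \emph{light} if the sum of $d_k^2$ over it is at most $1/64$. Starting at $0$, take the longest light interval, possibly empty. If it is finite, take the next integer as a singleton, and repeat. Each completed round contributes more than $1/64$ to $\sum\min(1,d_k)^2$. By Lemma \ref{lem:scales} the process stops, and it partitions $\Z_+$ into intervals $[m_g,m_{g+1})$, $0\le g\le G$, with $m_{G+1}=\infty$ and $G\le4096\sigma^2$. Each of them is light or a singleton.

Apply \ref{split} with these $m_g$. For a singleton, the matrices $b'$ have size one, so $\|W_T\|\le2$. For a light interval, observe that the $k$-th dyadic maximum of the pair $(T^q,R^q)$ is at most $d_{k+m_g}$. Corollary \ref{cor:small}, applied to this pair with $d\le1/8$, gives $\|W_T\|\le4$.

Let $x,y$ be fixed unit vectors. By \eqref{eq:average} and $\|T^n\|\le1+\|D_n\|$, both $\mathbb E\|V_Tx\|^2$ and $\mathbb E\|U_T^*y\|^2$ are at most $(1+e_{m_g})^2$. Taking expectations in \eqref{eq:split} and \eqref{eq:factor}, we find
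\[
|\langle a[T]x,y\rangle|\le1+4\sum_{g=0}^G(1+e_{m_g})^2\le1+8(G+1)+16\sigma^2 .
\]
Thus $\Sim(T)\le9+33000\sigma^2$. Together with the estimate for $\sigma\le1/48$, this proves Theorem \ref{thm:main}.\qed
\end{gen}

\section{Two applications}

\noi{\bf Foguel-Hankel operators.} On the family $F_\alpha$, Dini nearness is necessary as well as sufficient. The equivalence of (i) and (ii) below is Ricard's theorem \cite{Ri}.

\begin{cor}
For $\alpha\in\ell^2$ the following are equivalent: {\rm(i)} $F_\alpha$ is similar to a contraction; {\rm(ii)} $B_2(\alpha)<\infty$; {\rm(iii)} $F_\alpha$ is Dini near $F_0$.
\end{cor}

\begin{proof}
That (i) implies (ii) is proved in \cite{DP}. By \eqref{eq:car},
\[
\dini(F_\alpha,F_0)^2\le\sum_l\tfrac12(l+1)(l+2)|\alpha_l|^2\le B_2(\alpha),
\]
so (ii) implies (iii). Theorem \ref{thm:main} shows that (iii) implies (i).
\end{proof}

\noi{\bf Semigroups.} Oliva-Maza and Tomilov \cite{OT} showed that a $C_0$-semigroup is similar to a contraction semigroup exactly when $\liminf_{h\to0}\Sim(T(h))<\infty$. They also ask about the relevance of quadratic nearness at small times. The uniform bound in Theorem \ref{thm:main} gives a criterion that treats small and large times alike.

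\begin{cor}
Let $(T(t))$ and $(R(t))$ be $C_0$-semigroups on $H$, with $\|R(t)\|\le1$ and
\[
\sigma^2=\int_0^\infty\|T(t)-R(t)\|^2\,\frac{dt}t<\infty .
\]
Then $(T(t))$ is similar to a contraction semigroup, with constant at most $K=1+4c(\sigma+\sigma^2)$.
\end{cor}

\begin{proof}
For $\eta>0$,
\[
\int_\eta^{2\eta}\dini(T(h),R(h))^2\,\frac{dh}h=\sum_{n\ge1}\frac1n\int_{n\eta}^{2n\eta}\|T(t)-R(t)\|^2\,\frac{dt}t\le\frac32\sigma^2,
\]
because $\sum_{x\le n\le2x}1/n\le3/2$ for $x>0$. Hence $\dini(T(h),R(h))\le2\sigma$ along a sequence $h\to0$. For these $h$ there are operators $I\le P_h\le K^2I$ with $T(h)^*P_hT(h)\le P_h$. Let $P$ be a weak cluster point. Since $T(h\lfloor t/h\rfloor)\to T(t)$ strongly, $T(t)^*PT(t)\le P$ for all $t$.
\end{proof}

\section{Proof of Theorem \ref{thm:cocycle}}

We solve a finite, time dependent version of the commutator equation, whose role in similarity problems goes back to Foias and Williams (see \cite{CCFW}). The solution is determined up to one additive constant for each matrix entry. The point is to choose these constants dyadically. Put $\xi=(\sum x_k^2)^{1/2}$.

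\begin{gen}{\bf Dilation.}
Let $\mathcal E=\bigoplus_iE_i$ and $\mathcal F=\bigoplus_jF_j$. Let $P_t$ be the projection of $\mathcal E$ onto the summands $i\le t$, and $Q_t$ that of $\mathcal F$ onto the summands $j\ge t$. Put
\[
\Delta_j=(I-A_{j+1,j}^*A_{j+1,j})^{1/2}\quad(j<N),\qquad\Delta_i'=(I-B_{i,i-1}B_{i,i-1}^*)^{1/2}\quad(i>1),
\]
and let $\Delta_N$ and $\Delta_1'$ be identities. Define $J_t:F_t\to\mathcal F$ and $K_t:E_t\to\mathcal E$ by
\[
J_th=(\Delta_jA_{j,t}h)_{j\ge t},\qquad K_th=(\Delta_i'B_{t,i}^*h)_{i\le t},
\]
the other coordinates being zero. These maps are isometries, by telescoping. For $s\le t$ they satisfy $J_tA_{t,s}=Q_tJ_s$ and $B_{t,s}K_s^*=K_t^*P_s$. So the operators $G_{t,s}=J_tX_{t,s}K_s^*$ satisfy
\begin{equation}\label{eq:G}
G_{t,s}=Q_tG_{t,s}P_s,\qquad G_{t,s}=Q_tG_{u,s}+G_{t,u}P_s\quad(s\le u\le t).
\end{equation}
Since $X_{t,s}=J_t^*G_{t,s}K_s$, it is enough to estimate $[a_{ts}\otimes G_{t,s}]$.
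\end{gen}

\begin{gen}{\bf A primitive.}
Fix $i\le j$, and let $G_{t,s}^{ji}:E_i\to F_j$ be the $(j,i)$ entry of $G_{t,s}$. By \eqref{eq:G},
\[
G^{ji}_{t,s}=G^{ji}_{u,s}+G^{ji}_{t,u}\qquad(i\le s\le u\le t\le j).
\]
Hence there are operators $Z_t^{ji}$, $i\le t\le j$, unique up to a common additive constant, with $G^{ji}_{t,s}=Z^{ji}_t-Z^{ji}_s$.

For an integer $u\ge1$, let $v(u)$ be the largest power of $2$ dividing $u$. The function $v$ attains its maximum on $[i,j]$ at a unique point $u(i,j)$, and
\begin{equation}\label{eq:base}
u(i,j)=u\iff u-v(u)<i\le u\le j<u+v(u).
\end{equation}
Normalize by $Z^{ji}_{u(i,j)}=0$. Let $Z_t:\mathcal E\to\mathcal F$ have the entries $Z_t^{ji}$ for $i\le t\le j$, and zero entries elsewhere. Comparing entries gives
\begin{equation}\label{eq:cob}
G_{t,s}=Z_tP_s-Q_tZ_s\qquad(s\le t).
\end{equation}
\end{gen}

\begin{gen}{\bf The primitive is bounded.}
Fix $t$, and sort the entries $(j,i)$ with $i\le t\le j$ according to the value $u$ of $u(i,j)$. Those with $u=t$ vanish.

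Let $u>t$. By \eqref{eq:base}, the corresponding entries form the rectangle
\[
u\le j<u+v(u),\qquad u-v(u)<i\le t,
\]
intersected with $[1,N]^2$. It is empty unless $u-t<v(u)$. On this rectangle $Z_t$ agrees with $-G_{u,t}$. This piece of $Z_t$ therefore has norm at most $\|X_{u,t}\|$.

Suppose that $t<u<u'$ and that both rectangles are nonempty. Then $u'-v(u')<u<u'$, so $v(u)<v(u')$. It follows that $v(u)$ divides $u'-u$, whence
\[
u'-u\ge v(u)>u-t .
\]
The first inequality shows that the two rectangles have no row in common. The second gives $u'-t>2(u-t)$, so each interval $[2^k,2^{k+1})$ contains at most one of the numbers $u-t$. The pieces with $u>t$ thus have orthogonal ranges, and their sum has norm at most $\xi$.

For $u<t$ the rectangle is $t\le j<u+v(u)$, $u-v(u)<i\le u$, and $Z_t$ agrees on it with $G_{t,u}$. If $u'<u<t$ both give nonempty rectangles, then in the same way $u-u'\ge v(u)>t-u$. These pieces have no column in common, and their sum also has norm at most $\xi$. Hence $\|Z_t\|\le2\xi$.
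\end{gen}

\begin{gen}{\bf Conclusion.}
As $a$ is lower triangular, \eqref{eq:cob} yields
\[
[a_{ts}\otimes G_{t,s}]=\diag(Z_t)\,(a\otimes I)\diag(P_s)-\diag(Q_t)\,(a\otimes I)\diag(Z_s).
\]
Each term on the right has norm at most $2\xi\|a\|$.\qed
\end{gen}

\section{Remaining proofs}

\noi{\bf Proof of Theorem \ref{thm:sharp}.}
(a) Sufficiency is Theorem \ref{thm:main}. Suppose that the series diverges, so that $\sum_k\eps_{2^k}^2=\infty$. Let $\alpha_{2^k-1}=2^{-k-1}\eps_{2^k}$ for $k\ge0$, and $\alpha_l=0$ otherwise. Then $n^2\sum_{l\ge n-1}|\alpha_l|^2\le\eps_n^2$. So $A(\alpha)<\infty$, and $\|F_\alpha^n-F_0^n\|\le\eps_n$ by \eqref{eq:car}. On the other hand, $B_2(\alpha)=\frac14\sum\eps_{2^k}^2=\infty$.

(b) For the first assertion take $R=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$ and $T=(1+\sigma)R$. For the second take $R=0$, and let $T$ be the nilpotent forward shift on $\C^N$ with weights $w_{t+1}/w_t$, where $w_t=(t/(N+1-t))^{1/4}$ for $1\le t\le N$. For $1\le n<N$,
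\[
\|T^n\|^4=\max_{1\le t\le N-n}\Big(1+\frac{n(N+1)}{t(N+1-n-t)}\Big)=\frac{N(n+1)}{N-n}.
\]
Hence $\Sim(T)\ge\|T^{N-1}\|=\sqrt N$, while
\[
\sum_{n=1}^{N-1}n^{-1/2}\le\sigma^2\le\sqrt{2N}\sum_{n=1}^{N-1}\frac1{\sqrt{n(N-n)}}\le\pi\sqrt{2N}<5\sqrt N.
\]
Letting $N\to\infty$ completes the proof.\qed

\noi{\bf Proof of Theorem \ref{thm:beta}(a).}
Pass to adjoints and to an equivalent Hilbertian norm. We may then assume that $\|R\|\le1$ and
\begin{equation}\label{eq:rho}
\sum_{n\le2^m}\|D_nx\|^2\le2^m\rho_m^2\|x\|^2,\qquad\rho_m=s2^{-m/2}\beta(2^m).
\end{equation}
The hypothesis on $\beta$ gives $\sum\rho_m<\infty$. Inequality \eqref{eq:rho} persists for $x\in\C^d\otimes H$. For $m\ge1$ let $I_m$ be the set of integers in $(2^{m-1},2^m]$.

\noi\emph{Step 1: $T$ is power bounded.} Put $p(n)=\max_{j\le n}\|T^j\|$. For each unit vector $x$ there is $i\in I_m$ with $\|T^ix\|\le1+\sqrt2\rho_m$. Thus
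\[
\|T^n\|\le(1+\sqrt2\rho_m)\,p(n-2^{m-1})\qquad(n\ge2^m).
\]
Two applications give $p(2^{m+1})\le(1+\sqrt2\rho_m)^2p(2^m)$. So $p=\sup_n\|T^n\|<\infty$.

Now replace $T,R$ by $rT,rR$ with $0<r<1$. This preserves \eqref{eq:rho} and the bound $p$, and it makes $K=\Sim(T)$ finite. It suffices to bound $K$ in terms of $p$ and $(\rho_m)$.

\noi\emph{Step 2: backward shifts.} Fix $f=\sum a_nz^n$ with $\|f\|_\infty\le1$, and a unit vector $x$. Put $f_i(z)=\sum_{n\ge0}a_{i+n}z^n$. (These polynomials are also used in \cite{Ba2}, for zero-product perturbations.) For $|z|=1$ and a vector $w$, the partial sums $\sum_{n<i}a_nz^nw$, $1\le i\le J$, are unimodular multiples of the coordinates of $[a_{t-s}](z^{-s}w)_{0\le s<J}$. Their squared norms therefore add up to at most $J\|w\|^2$. It follows that the column $(f_i)_{1\le i\le J}$ has supremum norm at most $2\sqrt J$. Hence
\begin{equation}\label{eq:back}
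\sum_{i=1}^J\|f_i(T)x\|^2\le4JK^2,\qquad\sum_{i=1}^J\|f_i(R)x\|^2\le4J .
\end{equation}

\noi\emph{Step 3: passing from one scale to the next.} Write $D(g)=g(T)-g(R)$, and let $u_m$ be the mean of $\|D(f_i)x\|$ over $i\in I_m$. For $i<j$,
\[
D(f_i)=\sum_{n<j-i}a_{i+n}\otimes D_n+D_{j-i}f_j(T)+R^{j-i}D(f_j).
\]
Apply this to $x$ and average over $j\in I_{m+1}$. Then take norms and average over $i\in I_m$.

The last term contributes at most $u_{m+1}$. By \eqref{eq:rho} and \eqref{eq:back}, the mean of $\|D_{j-i}f_j(T)x\|^2$ is at most
\[
2^{1-m}2^{-m}\cdot2^{m+1}\rho_{m+1}^2\cdot4\cdot2^{m+1}K^2=32\rho_{m+1}^2K^2 .
\]
After averaging in $j$, the first term is $\sum_n\chi(i+n)(a_{i+n}\otimes D_n)x$, where $\chi(l)$ is the proportion of $j\in I_{m+1}$ with $j>l$. Now
\[
\chi(l)=2(1-l/2^{m+1})_+-(1-l/2^m)_+
\]
is a de la Vall\'ee Poussin multiplier. So the Hankel matrix $[\chi(i+n)a_{i+n}]$ has norm at most $3$. Applying it to $(D_nx)_{n\le2^{m+1}}$, we see that the first term contributes at most $(2^{1-m}\cdot9\cdot2^{m+1}\rho_{m+1}^2)^{1/2}=6\rho_{m+1}$.

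Since $K\ge1$, we obtain $u_m\le u_{m+1}+12K\rho_{m+1}$. As $u_m=0$ for large $m$,
\[
u_m\le12K\sum_{l>m}\rho_l .
\]

\noi\emph{Step 4: conclusion.} Average the identity
\[
f(T)x=\sum_{n<i}(a_n\otimes T^n)x+T^if_i(R)x+T^iD(f_i)x
\]
over $i\in I_m$. By \eqref{eq:back}, $\|f(T)x\|\le p(2^m+3+u_m)$. Choose $m$ with $12p\sum_{l>m}\rho_l\le1/2$. Taking the supremum over $f$ and $x$ gives $K\le2p(2^m+3)$.\qed

\noi{\bf Proof of Theorem \ref{thm:beta}(b).}
Put $h_i=\beta(i)-\beta(i-1)\in[0,\beta(1)]$ and
\[
\omega_j=1+\sum_{i=1}^jh_i\,i^{-1/2}.
\]
Let $T$ be the forward shift with the bounded weights $\omega_{j+1}/\omega_j$, and let $R=S$. We have $\sum_{n\ge1}\beta(n)n^{-3/2}\le3\beta(0)+3\sum_ih_ii^{-1/2}$. Hence $\|T^j\|\ge\omega_j\to\infty$.

The operator $\sum_n\beta(n)^{-2}D_nD_n^*$ is diagonal, with $j$-th entry
\[
\sum_{n=1}^j\frac{(\omega_j/\omega_{j-n}-1)^2}{\beta(n)^2}\le\sum_{n=1}^j\frac{(\omega_j-\omega_{j-n})^2}{\beta(n)^2}.
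\]
For $n\le j/2$, subadditivity gives $\omega_j-\omega_{j-n}\le\sqrt{2/j}\,\beta(n)$. These terms add up to at most $1$. For $n>j/2$ we have $\beta(n)\ge\beta(j)/2$, and Minkowski's inequality gives
\[
\Big(\sum_{l=0}^{j-1}(\omega_j-\omega_l)^2\Big)^{1/2}\le\sum_{i=1}^jh_i\,i^{-1/2}\,i^{1/2}\le\beta(j).
\]
These terms add up to at most $4$. So $T$ is $\beta$-quadratically near $S$, with $s^2=5$.\qed

\noi{\bf Proof of Theorem \ref{thm:general}.}
The argument is in the spirit of Peller's estimates for power bounded operators \cite{Pe}. Use \ref{split} with $m_g=g$. For $g<G$ only the blocks with $i=j+1$ occur. Thus $W_T=W_R=b^{(g)}\otimes I$, and
\[
b^{(g)}[T]-b^{(g)}[R]=(U_T-U_R)W_TV_T+U_RW_T(V_T-V_R).
\]
By \eqref{eq:average}, for fixed unit vectors $x,y$,
\[
\mathbb E\,\big|\big\langle(b^{(g)}[T]-b^{(g)}[R])x,y\big\rangle\big|\le2e_g(p_g+e_g)+2p_ge_g .
\]
The remaining matrix $b^{(G)}$ vanishes when $[1,N]$ lies in one interval of $\mathcal P_G$, which fails with probability at most $N2^{-G}$. Moreover, $\|b^{(G)}[T]\|\le2\kappa_N(T)$, and likewise for $R$. Letting $G\to\infty$, we obtain
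\[
\|a[T]-a[R]\|\le\Gamma:=2\sum_ke_k(2p_k+e_k).
\]
By Lemma \ref{lem:kappa}(a),
\[
\|f(T)\|\le M\|f(C)\|+\Gamma\|f\|_\infty\le(M+\Gamma)\|f(C\oplus S)\|.
\]
Paulsen's theorem completes the proof.\qed

\noi{\bf Proof of Theorem \ref{thm:power}.}
(a) If $\delta>1/2$, apply Theorem \ref{thm:badea} with $\beta=1$. Otherwise $\gamma<\delta\le1/2$, and after decreasing $\delta$ we may assume that $\gamma<\delta<1/2$. Then $p_ke_k=O(2^{k(\gamma-\delta)})$, and Theorem \ref{thm:general} applies.

(b) After decreasing $\gamma$, we may assume that $\delta<\gamma<1/2$. We construct finite dimensional pairs and take their direct sum. All polynomials in this proof are scalar.

\noi\emph{A polynomial with small autocorrelations.} For $N\ge2$ put
\[
g(z)=c_0N^{-1/2}z^N\sum_{j=0}^{N-1}e^{i\pi j^2/N}z^j,\qquad f=zg,\qquad\phi(h)=\langle h,g\rangle_{H^2}.
\]
By van der Corput's estimate \cite[Ch.~V, \S4]{Zy}, the sum is $O(\sqrt N)$ uniformly on the circle. So an absolute constant $c_0\in(0,1]$ can be chosen with $\|g\|_\infty\le1$. For $1\le m<N$ and $\mu=\min(m,N-m)$, summation of a geometric series gives
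\[
|\phi(z^mg)|=\frac{c_0^2}N\,\frac{|\sin(\pi\mu^2/N)|}{\sin(\pi\mu/N)}\le\frac1N\cdot\frac{\mu\sqrt{\pi/N}}{2\mu/N}\le N^{-1/2}.
\]
For $m\ge N$ the left side vanishes. Therefore
\begin{equation}\label{eq:phi}
\phi(g)=c_0^2,\qquad|\phi(z^n)|\le N^{-1/2},\qquad|\phi(z^nf)|\le N^{-1/2}\quad(n\ge0).
\end{equation}

\noi\emph{The finite dimensional pair.} Let $E=\C[z]/z^{2N}\C[z]$. The functional $\phi$ is well defined on $E$, and $f^2=0$ in $E$. Fix $0<\eta\le1$. Put $\omega_m=(1+\eta m)^\gamma$ and $\|u\|_\omega^2=\sum_{m<2N}\omega_m^2|\hat u(m)|^2$. Give $E$ the Hilbertian quotient norm
\[
|h|^2=\min\{\|u\|_\omega^2+\|v\|_\omega^2:\ h=u+fv\}.
\]
Since $\omega_{m+n}\le\omega_m\omega_n$, we have $|z^nh|\le\omega_n|h|$. Since $fh=fu$ whenever $h=u+fv$, we have $|fh|\le|h|$. By \eqref{eq:phi} and the Cauchy-Schwarz inequality,
\[
|\phi(z^nh)|\le N^{-1/2}\Big(2\sum_{m<2N}\omega_m^{-2}\Big)^{1/2}|h|\le L_\eta N^{-\gamma}|h|,
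\]
where $L_\eta$ does not depend on $N$ or $n$. Put $\lambda=L_\eta^{-1}N^\gamma(2N)^{-\delta}$, and define operators on $\C\oplus E$ by
\[
R(\zeta,h)=(0,zh),\qquad T(\zeta,h)=(\lambda\phi(h),zh).
\]
For $n\ge1$ we have $D_n(\zeta,h)=(\lambda\phi(z^{n-1}h),0)$, which vanishes if $n>2N$. Also $f(T)(0,1)=(\lambda\phi(g),f)$ and $|1|\le1$. Hence
\[
\|D_n\|\le n^{-\delta},\quad\|R^n\|\le(1+\eta n)^\gamma,\quad R^{2N}=0,\quad\|f(R)\|\le1,\quad\|f(T)\|\ge c_0^2\lambda .
\]
For fixed $\eta$, $\lambda$ tends to infinity with $N$.

\noi\emph{The direct sum.} Put $N_0=1$. For $\nu\ge1$ choose $\eta_\nu$ with $(1+\eta_\nu)^{2N_{\nu-1}}\le2$, and then $N_\nu\ge2N_{\nu-1}$ with $\lambda_\nu\ge\nu$. Let $R_\nu,T_\nu,f_\nu$ be the corresponding objects.

If $\mu>\nu$, then $z^{2N_\nu}$ divides $f_\mu$, so $f_\mu(R_\nu)=0$. If $\mu<\nu$, then $\deg f_\mu\le2N_{\nu-1}$ and $\|R_\nu\|\le1+\eta_\nu$. The von Neumann inequality and the maximum principle then give $\|f_\mu(R_\nu)\|\le(1+\eta_\nu)^{2N_{\nu-1}}\le2$.

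The operators $R=\bigoplus R_\nu$ and $T=\bigoplus T_\nu$ satisfy $\|R^n\|\le(1+n)^\gamma$ and $\|T^n-R^n\|\le n^{-\delta}$. For every $\mu$,
\[
\|f_\mu(R\oplus S)\|\le2,\qquad\|f_\mu(T)\|\ge c_0^2\mu .
\]
So $T$ is not similar to any operator dominated by $R\oplus S$.\qed

\begin{thebibliography}{99}

\bibitem{Ba} C. Badea, \emph{Operators near completely polynomially dominated ones and similarity problems}, J. Operator Theory 49 (2003), 3--23; arXiv:math/0102160.

\bibitem{Ba2} C. Badea, \emph{Perturbations of operators similar to contractions and the commutator equation}, Studia Math. 150 (2002), 273--293.

\bibitem{BP} C. Badea and V. I. Paulsen, \emph{Schur multipliers and operator-valued Foguel-Hankel operators}, Indiana Univ. Math. J. 50 (2001), 1509--1522.

\bibitem{CCFW} J. F. Carlson, D. N. Clark, C. Foias and J. P. Williams, \emph{Projective Hilbert $\mathbb A(\mathbb D)$-modules}, New York J. Math. 1 (1994), 26--38.

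\bibitem{CTY} N. Chalmoukis, G. Tsikalas and D. Yakubovich, \emph{Operators with small Kreiss constants}, arXiv:2512.10025.

\bibitem{DP} K. R. Davidson and V. I. Paulsen, \emph{Polynomially bounded operators}, J. Reine Angew. Math. 487 (1997), 153--170.

\bibitem{Ho} J. A. R. Holbrook, \emph{Operators similar to contractions}, Acta Sci. Math. (Szeged) 34 (1973), 163--168.

\bibitem{OT} J. Oliva-Maza and Y. Tomilov, \emph{Similarity to contraction semigroups: structural properties, criteria, and applications to control theory}, arXiv:2509.01007.

\bibitem{Pa1} V. I. Paulsen, \emph{Every completely polynomially bounded operator is similar to a contraction}, J. Funct. Anal. 55 (1984), 1--17.

\bibitem{Pa2} V. I. Paulsen, \emph{Completely bounded homomorphisms of operator algebras}, Proc. Amer. Math. Soc. 92 (1984), 225--228.

\bibitem{Pe} V. V. Peller, \emph{Estimates of functions of power bounded operators on Hilbert spaces}, J. Operator Theory 7 (1982), 341--372.

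\bibitem{Pi} G. Pisier, \emph{A polynomially bounded operator on Hilbert space which is not similar to a contraction}, J. Amer. Math. Soc. 10 (1997), 351--369.

\bibitem{Ri} \'E. Ricard, \emph{On a question of Davidson and Paulsen}, J. Funct. Anal. 192 (2002), 283--294.

\bibitem{Zy} A. Zygmund, \emph{Trigonometric series}, vol.~I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
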